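\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[MASAs of radial type]{A short proof of the Boutonnet--Popa theorem \\ on MASAs of radial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the following theorem of Boutonnet and Popa. In a tracial free product $M=*_{j\in J}M_j$ with semicircular elements $s_j\in M_j$, every real $\ell^2$-combination involving at least two of the $s_j$ generates a maximal amenable subalgebra, and non-proportional combinations generate subalgebras that cannot be intertwined. The main observation is that, on all of $L^2M$, one can write $s_j=v_j+v_j^*$ for isometries $v_j$ with orthogonal ranges. Both assertions then follow from one computation, without any absorption theorem.
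\end{abstract}

\maketitle

\section{Introduction}

Amenable subalgebras have long served as a way to probe the free group factors $L\mathbb F_n$ and, more generally, free products of tracial von Neumann algebras. The first explicit maximal amenable subalgebra of $L\mathbb F_n$ was the generator MASA, treated by Popa in \cite{Po82}. His asymptotic orthogonality method rests on the fact that an element which almost commutes with a generator is essentially supported on words that begin with a large power of it. The method was later adapted to the radial MASA \cite{CFRW09,W15} and to generator MASAs of $q$-Gaussian algebras \cite{PSW16}.

A second method, due to Boutonnet and Carderi \cite{BC14}, works with central states instead of almost central elements. Ozawa used it in \cite{Oz15} to give a very short proof of amenable absorption in tracial free products. Boutonnet and Houdayer \cite{BH16} treated amalgamated free products by means of non-normal conditional expectations.

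In \cite{BP23}, Boutonnet and Popa showed that weighted sums of semicircular elements $s_j\in M_j$ generate a continuum of distinct maximal amenable MASAs in $M=*_jM_j$. They first work in the subalgebra generated by the $s_j$. There, maximal amenability comes from \cite{Po82}, and intertwiners are excluded by rotating and gluing them, with the help of \cite{Po81} and \cite[Theorem A.1]{Po01}. They then pass to $M$ through a tower of amalgamated free products, applying the absorption theorems of \cite{IPP05} and \cite{BH16} at each step. Infinite index sets need further arguments.

These MASAs were proposed as candidates for not being freely complemented. Following the solution of the free group factor isomorphism problem \cite{OAI26}, however, free complements were found for the radial MASA by Shlyakhtenko \cite{Sh26}, and for the MASAs of \cite{BP23} by Grabowski and Wirth \cite[Corollary 1.5]{GW26}. Combined with \cite{Po82}, the latter result gives a second proof of their maximal amenability. It requires integrating derivations to automorphism groups and constructing an isomorphism by successive approximation.

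The purpose of this note is to prove the whole theorem of Boutonnet and Popa directly from the definitions. Throughout, a \emph{semicircular element} is a self-adjoint element with distribution $\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. (Other means and variances would only add a scalar to $s(t)$ below and rescale the coordinates of $t$.)

\begin{thm}[\cite{BP23}]\label{main}
Let $(M,\tau)=*_{j\in J}(M_j,\tau_j)$ be the free product of an arbitrary family of tracial von Neumann algebras, and let $s_j\in M_j$, $j\in J$, be semicircular elements. Let $\ell^2_*$ consist of the vectors in $\ell^2_{\mathbb R}(J)$ with two or more non-zero coordinates, and put $s(t)=\sum_jt_js_j$ and $A(t)=\{s(t)\}''$. Then, for all $t,t'\in\ell^2_*$:
\begin{enumerate}
\item $A(t)$ is maximal amenable in $M$;
\item $A(t)\prec_MA(t')$ if and only if $t$ and $t'$ are proportional.
\end{enumerate}
\end{thm}

We use the same definition of Popa's intertwining relation \cite[Section 2]{Po03} as \cite{BP23}. Thus $A\prec_MB$ means that $L^2M$ contains a non-zero Hilbert $A$-$B$ sub-bimodule $\cE$ for which the von Neumann algebra $(B^{op})'\cap\cB(\cE)$ is finite. Amenability is used in the form of injectivity: if $Q\subset M$ is amenable, then the trace preserving expectation $E_Q:M\to Q$ extends to a conditional expectation $\cB(L^2M)\to Q$. Conditional expectations $\Phi$ are not assumed to be normal. They are contractive and bimodular over their range, and they satisfy the Schwarz inequality $\Phi(T)^*\Phi(T)\leq\Phi(T^*T)$.

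The proof borrows several ideas. Concentration on words with a long prescribed beginning comes from \cite{Po82}, and its formulation through invariant states and conditional expectations follows \cite{BC14,Oz15,BH16}. Creation operators and Wick words are standard Fock space tools \cite{V85,BKS97}; compare \cite{CSW17}, where generator MASAs of $q$-Gaussian algebras are shown not to be unitarily conjugate. What we add is an extension of Voiculescu's creation operators from the Fock space to all of $L^2M$. It lets us use these ideas in $M$ itself, whatever the algebras $M_j$ are.

\medskip

We begin with this extension. A \emph{reduced word} is a product $x_1\cdots x_k$, $k\geq1$, of trace zero letters $x_r\in M_{j_r}$ with $j_r\neq j_{r+1}$. Let $\cH_j\subset L^2M$ be the closed span of the reduced words with $j_1=j$, so that $L^2M=\C\hat1\oplus\bigoplus_j\cH_j$. Put
\[
A_j=\{s_j\}'',\qquad \cK_j=\cH_j^\perp,\qquad \cL_j=\overline{\operatorname{sp}}\,A_j\cK_j.
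\]
The trace zero elements of $M_j$ map $\cK_j$ into $\cH_j$, so $\langle a\zeta,\zeta'\rangle=\tau(a)\langle\zeta,\zeta'\rangle$ for $a\in A_j$ and $\zeta,\zeta'\in\cK_j$. The Chebyshev polynomials $(U_m)_{m\geq0}$, given by $U_{-1}=0$, $U_0=1$ and $xU_m=U_{m+1}+U_{m-1}$, form an orthonormal basis for the semicircle law. Hence each $U_m(s_j)$ is isometric on $\cK_j$, and $\cL_j=\bigoplus_{m\geq0}U_m(s_j)\cK_j$. Define $v_j\in\cB(L^2M)$ by
\begin{align*}
v_j\,U_m(s_j)\zeta&=U_{m+1}(s_j)\zeta &&\text{for }\zeta\in\cK_j,\ m\geq0,\\
v_j\,\zeta&=\tfrac12\Big(s_j+i\sqrt{4-s_j^2}\Big)\zeta &&\text{for }\zeta\in\cL_j^\perp.
\end{align*}
This is a shift on $\cL_j$ and a unitary on the $A_j$-invariant space $\cL_j^\perp$. On both spaces we have $v_j+v_j^*=s_j$. Moreover, $v_j$ is an isometry with range $\cK_j^\perp=\cH_j$, and these ranges are pairwise orthogonal. So for $\xi\in\ell^2_{\mathbb R}(J)$ the sum $v(\xi)=\sum_j\xi_jv_j$ converges in norm, and
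\begin{equation}\label{cuntz}
v(\xi)^*v(\eta)=\langle\xi,\eta\rangle1,\qquad s(\xi):=\sum_j\xi_js_j=v(\xi)+v(\xi)^*,\qquad v(\xi)^*\hat1=0.
\end{equation}
For a unit vector $\xi$ and $n\geq1$, consider the projection
\[
q_n(\xi)=v(\xi)^nv(\xi)^{*n}.
\]
If $\delta_j$ denotes the $j$-th basis vector, then by construction $1-q_n(\delta_j)$ has its range in $\cL_j$.

Let $\cP\subset M$ be the unital algebra generated by all the $s(\xi)$. The \emph{Wick words} are $W(\emptyset)=1$ and
\[
W(\xi_1,\dots,\xi_k)=\sum_{m=0}^kv(\xi_1)\cdots v(\xi_m)\,v(\xi_{m+1})^*\cdots v(\xi_k)^*.
\]
By \eqref{cuntz}, $W(\xi)=s(\xi)$ and, for $k\geq1$,
\[
s(\xi_0)W(\xi_1,\dots,\xi_k)=W(\xi_0,\dots,\xi_k)+\langle\xi_0,\xi_1\rangle W(\xi_2,\dots,\xi_k).
\]
By induction, the Wick words belong to $\cP$ and span it, and for a unit vector $t$ the word $W(t,\dots,t)$ of length $k$ equals $U_k(s(t))$.

The first lemma allows us to insert $q_n(t)$ inside a conditional expectation. Recall that every diffuse abelian subalgebra of $M$ contains a \emph{Haar unitary}, that is, a unitary $u$ with $\tau(u^k)=0$ for all $k\neq0$.

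\begin{lem}\label{insert}
Let $t\in\ell^2_{\mathbb R}(J)$ be a unit vector. Then $A(t)$ is diffuse. Suppose that $\Phi$ is a conditional expectation from $\cB(L^2M)$ onto a von Neumann subalgebra $R$ containing a Haar unitary $u\in A(t)$, and that $f\in R$ is a projection commuting with $u$ such that $fRf$ is finite. Then, for all $T\in\cB(L^2M)$ and $n\geq1$,
\[
\Phi(Tf)=\Phi(Tq_n(t)f)\qquad\text{and}\qquad\Phi(fT)=\Phi(fq_n(t)T).
\]
\end{lem}

\begin{proof}
Write $v=v(t)$, $q_n=q_n(t)$, $p=1-vv^*$ and $w_m=U_m(s(t))=\sum_{r=0}^mv^rv^{*(m-r)}$. Since $v^*p=0$, we have $w_mp=v^mp$, and so $pw_mp=0$ for $m\geq1$. As $p\hat1=\hat1$, this gives $\tau(w_m)=0$ for $m\geq1$. Hence $s(t)$ is semicircular and $A(t)$ is diffuse. By linearity and weak density, we also get $pap=\tau(a)p$ for all $a\in A(t)$.

In particular, the projections $u^kpu^{-k}$ are pairwise orthogonal. Now
\[
1-q_n=\sum_{m<n}v^mpv^{*m}=\sum_{m<n}w_mpw_m,
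\]
and $u$ commutes with the self-adjoint elements $w_m$. Therefore
\begin{equation}\label{bounded}
\sum_{k=1}^Ku^k(1-q_n)u^{-k}\leq\sum_{m<n}w_m^2\qquad\text{for every }K\geq1.
\end{equation}
If $\sigma$ is a tracial state on $fRf$, then the state $\sigma(f\Phi(\,\cdot\,)f)$ is invariant under conjugation by $u$, so it vanishes on $1-q_n$ by \eqref{bounded}. In a finite von Neumann algebra, a positive element killed by all tracial states is zero. Thus $\Phi(f(1-q_n)f)=0$. The Schwarz inequality now gives $\Phi(T(1-q_n)f)=0$, which is the first identity. The second follows by taking adjoints.
\end{proof}

The second lemma says that most elements of $M$ become small in norm when they are cut down by these projections.

\begin{lem}\label{decay}
For unit vectors $t,t'\in\ell^2_*$, consider the linear space
\[
X(t,t')=\{x\in M\mid\lim_n\|q_n(t)\,x\,q_n(t')\|=0\}.
\]
Then $X(t,t)+A(t)$ is dense in $L^2M$. If $t'\neq\pm t$, then $X(t,t')$ is dense in $L^2M$.
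\end{lem}

\begin{proof}
We first show that these spaces contain $\cP$. Let $W=W(\xi_1,\dots,\xi_k)$, let $\xi,\eta$ be any unit vectors, and let $n>k$. By \eqref{cuntz},
\begin{equation}\label{wick}
v(\xi)^{*n}\,W\,v(\eta)^n=\sum_{m=0}^k\ \prod_{r\leq m}\langle\xi,\xi_r\rangle\prod_{r>m}\langle\xi_r,\eta\rangle\ v(\xi)^{*(n-m)}v(\eta)^{n-k+m}.
\end{equation}
Each operator $v(\xi)^{*(n-m)}v(\eta)^{n-k+m}$ has norm at most $|\langle\xi,\eta\rangle|^{n-k}$. Hence
\begin{equation}\label{poly}
\lim_n\|q_n(\xi)\,a\,q_n(\eta)\|=0\qquad\text{for all }a\in\cP\text{ and all unit vectors }\xi\neq\pm\eta.
\end{equation}
So $\cP\subset X(t,t')$ if $t'\neq\pm t$. Next, by multilinearity, $\cP$ is spanned by the Wick words in which every $\xi_r$ is either equal to $t$ or orthogonal to $t$. If all $\xi_r$ equal $t$, then $W\in A(t)$. Otherwise every term of \eqref{wick} vanishes for $\xi=\eta=t$. So $\cP\subset X(t,t)+A(t)$.

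It now suffices to show that $\cP+X(t,t')$ is dense in $L^2M$ for all $t,t'$, including $t'=t$. Write $M_j\ominus A_j=\{x\in M_j\mid E_{A_j}(x)=0\}$. Together with the trace zero polynomials in $s_j$, this space spans a dense subspace of $L^2M_j\ominus\C\hat1$. Since $\|x_1\cdots x_k\|_2=\prod_r\|x_r\|_2$ for reduced words, $L^2M$ is densely spanned by $1$ and the reduced words whose letters are of these two kinds. Such a word either lies in $\cP$ or has the form
\[
x=ayb,\qquad a,b\in\cP,
\]
where $y$ is a reduced word, possibly of length one, with first letter in some $M_j\ominus A_j$ and last letter in some $M_{j'}\ominus A_{j'}$. We claim that $x\in X(t,t')$.

Each $M_j\ominus A_j$ is an $A_j$-bimodule. So for $c\in A_j$ and $d\in A_{j'}$, the element $cyd$ is again a reduced word beginning in $M_j$ and ending in $M_{j'}$. It therefore maps $\cK_{j'}$ into $\cH_j=\cK_j^\perp$. This means that $y\cL_{j'}\perp\cL_j$. Hence $(1-q_n(\delta_j))\,y\,(1-q_n(\delta_{j'}))=0$, that is,
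\[
y=q_n(\delta_j)\,y+(1-q_n(\delta_j))\,y\,q_n(\delta_{j'}).
\]
It follows that
\[
\|q_n(t)\,x\,q_n(t')\|\leq\|q_n(t)\,a\,q_n(\delta_j)\|\,\|y\|\,\|b\|+\|a\|\,\|y\|\,\|q_n(\delta_{j'})\,b\,q_n(t')\|.
\]
Since $t,t'\in\ell^2_*$, we have $t\neq\pm\delta_j$ and $t'\neq\pm\delta_{j'}$. Both terms thus tend to $0$ by \eqref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $t$ and $t'$ are unit vectors.

(1) Let $Q\subset M$ be any amenable von Neumann subalgebra such that $Q\cap A(t)$ is diffuse; this includes the case $Q\supset A(t)$. We show that $Q\subset A(t)$. Extend $E_Q$ to a conditional expectation $\Phi:\cB(L^2M)\to Q$. Lemma \ref{insert}, with $R=Q$ and $f=1$, gives
\[
E_Q(x)=\Phi(q_n(t)\,x\,q_n(t))\qquad\text{for all }x\in M,\ n\geq1.
\]
Letting $n\to\infty$, we get $X(t,t)\perp Q$. This applies in particular to $Q=A(t)$, so also $X(t,t)\perp A(t)$. Hence for $z\in Q$ the element $z-E_{A(t)}(z)$ is orthogonal to $X(t,t)+A(t)$. By Lemma \ref{decay} it is zero, so $z\in A(t)$.

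(2) If $t'=\pm t$, then $A(t)=A(t')$ and there is nothing to prove. Suppose that $t'\neq\pm t$. Put $B=A(t')$ and $R=(B^{op})'\cap\cB(L^2M)$, so that $M\subset R$. Averaging the conjugation action of the abelian group $\mathcal U(B^{op})$ with an invariant mean gives a conditional expectation $\Phi:\cB(L^2M)\to R$.

Let $\cE\subset L^2M$ be a Hilbert $A(t)$-$B$ sub-bimodule with $(B^{op})'\cap\cB(\cE)$ finite. Let $f$ and $e$ be the projections onto $\cE$ and $L^2B$; both belong to $R$. The projection $f$ commutes with $A(t)$, and $fRf$ is finite by assumption. The projection $e$ commutes with $A(t')$, and $eRe=Be$ is abelian. Applying Lemma \ref{insert} to $(t,f)$ and then to $(t',e)$, we obtain
\[
fxe=\Phi(fxe)=\Phi(f\,q_n(t)\,x\,q_n(t')\,e)\qquad\text{for all }x\in M,\ n\geq1.
\]
For $x\in X(t,t')$ this gives $fxe=0$, and so $f\hat x=fxe\hat1=0$. By Lemma \ref{decay}, $f=0$. Thus $A(t)\nprec_MA(t')$.
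\end{proof}

\begin{rem}
$1^\circ$ The proof of (1) gives more than maximal amenability: $A(t)$ contains every amenable subalgebra of $M$ with which it has diffuse intersection. This can also be deduced by combining \cite[Corollary 1.5]{GW26} with \cite{Oz15}.

$2^\circ$ The assumption that $t$ and $t'$ have two non-zero coordinates is used only in the last line of the proof of Lemma \ref{decay}. It cannot be dropped in general, since $M_j$ may be amenable and strictly larger than $A_j$. If $M_j=A_j$ for all $j$, then $\cP$ is already dense in $L^2M$ and the argument applies to all non-zero vectors. It then reproves two ingredients of the original proof, namely the maximal amenability of the generator MASA \cite{Po82} and \cite[Lemma 1.2]{BP23}.
\end{rem}

\end{document}
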